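\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\CONGEST}{\mathsf{CONGEST}}

\begin{document}
\title{Awake Complexity of Dominating Set, Packing, and Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the sleeping model of Chatterjee, Gmyr, and Pandurangan [PODC 2020], a node pays only for the rounds in which it is \emph{awake}.
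A maximal independent set can be found with $O(\log\log n)$ awake rounds per node, but no comparable saving has been known for minimum dominating set.

\smallskip
The best result so far, by Ji, Pai, and Pemmaraju [2026], is an $O(\log\Delta)$-approximation with $O(\log\Delta)$ awake rounds.
On graphs of polynomial degree, this is as much energy as it takes to collect the whole graph using large messages.

\smallskip
Our first contribution is a randomized algorithm in the sleeping $\LOCAL$ model that computes a $(1+\eps)$-approximation of minimum dominating set, in expectation, with $\poly(\log\log n)$ \emph{worst-case} awake complexity and $\poly(\log n)$ rounds, for any constant $\eps>0$.
It applies to all packing and covering integer programs with local constraints, including weighted independent set, vertex cover, and set cover.
Our second contribution, on which the first one rests, is a low-diameter decomposition of arbitrary weighted graphs within the same bounds.
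Both build on the random wake-up sampling of Ghaffari and Portmann [SPAA 2022].
\end{abstract}

\section{Introduction}
Packing and covering problems, with minimum dominating set as the leading example, are the standard test cases of distributed approximation.
Their round complexity is well understood when messages may be large.
Much less is known about the energy that they require, which Chatterjee, Gmyr, and Pandurangan~\cite{CGP20} proposed to measure by \emph{awake complexity}.
We first describe this setting and what is known in it, and then state our results.

\subsection{Model and Motivation}

\paragraph{The $\LOCAL$ Model}
The network is a graph $G=(V,E)$ with at most $n$ nodes and maximum degree $\Delta$.
Nodes have unique identifiers and private randomness, and they know $n$.
They communicate with their neighbors in synchronous rounds, with no limit on message size or local computation.
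Limiting messages to $O(\log n)$ bits gives the $\CONGEST$ model.
We write $N[v]$ for the closed neighborhood of a node $v$, and $N[X]$ for that of a set $X$.

\paragraph{Sleeping, and Worst-Case Awake Complexity}
An awake node may go to sleep until a round of its choice.
While asleep it does nothing, and messages sent to it are lost.
The \emph{awake complexity} of an algorithm is the largest number of rounds in which any one node is awake.
If sleeping is free, this is the battery size that the algorithm needs.

\paragraph{Packing and Covering Programs}
Each node holds some variables $x_j\in\{0,1\}$, with prices $p_j\ge0$, and some linear constraints, with nonnegative coefficients and right-hand sides.
A constraint held by $v$ involves only variables held in $N[v]$.
A \emph{covering program} minimizes $\sum_j p_jx_j$ subject to constraints $\sum_j a_{ij}x_j\ge b_i$, which we assume to be satisfiable.
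A \emph{packing program} maximizes $\sum_j p_jx_j$ subject to constraints $\sum_j a_{ij}x_j\le b_i$.
Each node must output the values of its variables, and $\OPT$ denotes the optimum.
For dominating set, node $v$ holds $x_v$ and the constraint $\sum_{u\in N[v]}x_u\ge1$.
For independent set and vertex cover, the constraint of an edge is held by one of its endpoints.
For set cover, the network is the incidence graph.

\subsection{State of the Art}

\paragraph{State of the Art for Round Complexity}
Dominating set can be approximated within $O(\log\Delta)$ in $O(\log n\log\Delta)$ rounds of $\CONGEST$~\cite{JRS02}, and in $O(\log n)$ rounds of $\LOCAL$~\cite{KMW16}.
Ghaffari, Kuhn, and Maus~\cite{GKM17} showed that packing and covering integer programs have $(1\pm\eps)$-approximations in $\poly(\log n/\eps)$ rounds of $\LOCAL$.
Chang and Li~\cite{CL23} reduced this to $\tilde O(\log n/\eps)$ rounds, and showed that dominating set and vertex cover need $\Omega(\log n/\eps)$ rounds.

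\paragraph{State of the Art for Awake Complexity}
Barenboim and Maimon~\cite{BM21} build a spanning tree with $O(\log n)$ awake rounds, after which any problem can be solved in $\LOCAL$ by collecting the graph.
So $O(\log n)$ is the bound to beat.
For maximal independent set (MIS), it has been beaten exponentially, with $O(\log\log n)$ awake rounds~\cite{DMP23,GP23}.
Ghaffari and Portmann~\cite{GP22} obtained $O(1)$ awake rounds \emph{on average over the nodes} for MIS, $(1+\eps)$-approximate matching, and $(2+\eps)$-approximate vertex cover.

Dominating set in general graphs has been studied only recently, in $\CONGEST$.
Ghaffari and Yeoh~\cite{GY26} give an $\tilde O(\log^2n)$-approximation with $O(\log n\log\log n)$ awake rounds, along with worst-case bounds for approximate matching and vertex cover.
Ji, Pai, and Pemmaraju~\cite{JPP26} give an expected $O(\log\Delta)$-approximation with $O(\log\Delta)$ awake rounds.
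They also ask how approximation trades against energy.
For $1<a\le\min\{\Delta,\log n\}$ they obtain ratio $a\log_a\Delta$ with $\log_a\Delta$ awake rounds, up to $\poly(\log\log n)$ factors.
When $\Delta=n^{\Omega(1)}$, none of these bounds is $o(\log n/\log\log n)$.
We know of no better bound with large messages, even for a polylogarithmic ratio.
\begin{center}
\begin{minipage}{0.9\textwidth}
\textit{\textbf{Question:} Can dominating set be approximated well with $\poly(\log\log n)$ awake rounds per node? Can the ratio be $1+\eps$, and for all packing and covering programs?}
\end{minipage}
\end{center}

\paragraph{State of the Art for Decompositions}
The usual route to ratio $1+\eps$ is a low-diameter decomposition~\cite{LS93,MPX13}.
Its construction grows clusters for $\Theta(\log n/\eps)$ rounds, and nodes keep listening because they cannot tell when a cluster will arrive.
Clusterings with sublogarithmic awake complexity are known for graphs of bounded growth~\cite{CDH24}.
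In general graphs, Balliu et al.~\cite{BFOR24} compute a network decomposition with $2^{O(\sqrt{\log n})}$ colors using $O(\sqrt{\log n}\log^*n)$ awake rounds, but it comes with no bound on the fraction of edges that are cut.
\begin{center}
\begin{minipage}{0.9\textwidth}
\textit{\textbf{Question:} Can a low-diameter decomposition of an arbitrary graph be computed with $o(\log n)$ awake rounds per node?}
\end{minipage}
\end{center}

\subsection{Our Contribution}

\paragraph{Contribution for packing and covering.}
We answer both parts of the first question affirmatively in the $\LOCAL$ model.

\begin{theorem}\label{thm:main}
Let $1/n\le\eps\le1/2$.
A randomized $\LOCAL$ algorithm finds a feasible solution of expected cost at most $(1+\eps)\OPT$ for any covering program, and one of expected value at least $(1-\eps)\OPT$ for any packing program.
Every execution has
\begin{itemize}
\item awake complexity $O\big((\log\log n)^{12}\cdot\log\frac{\log n}{\eps}\big)$, and
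\item round complexity $\poly(\log n)/\eps$.
\end{itemize}
\end{theorem}

For $\eps\ge1/\poly(\log n)$, each node is thus awake for $O((\log\log n)^{13})$ rounds.
We have not optimized the exponent.
For dominating set on graphs of polynomial degree, this lowers the awake complexity exponentially, while also improving the ratio from $O(\log\Delta)$ to $1+\eps$.
The algorithm uses large messages, and its bounds depend on $n$.
Hence it does not replace that of~\cite{JPP26} in $\CONGEST$, or when $\Delta$ is very small.
We also claim no improvement for matching, which has dedicated algorithms.

\paragraph{Contribution for decompositions.}
Our main technical result answers the second question.
Given a partition of $V$, call a node $v$ a \emph{boundary node} if $N[v]$ meets more than one part.

\begin{theorem}\label{thm:ldd}
Let $1/\poly(n)\le\eps\le1/2$, and suppose that either the edges or the nodes carry nonnegative weights of total $W$.
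Within the bounds of Theorem~\ref{thm:main}, a randomized $\LOCAL$ algorithm partitions $V$ into clusters, each with a rooted spanning tree of depth $O(\log n/\eps)$, such that
\begin{enumerate}
\item[(A)] for edge weights, the edges between clusters have expected weight at most $\eps W$;
\item[(B)] for node weights, the boundary nodes have expected weight at most $\eps W$.
\end{enumerate}
\end{theorem}

\paragraph{Method.}
Our starting point is the key idea of Ghaffari and Portmann~\cite{GP22}.
There, nodes decide at random and in advance when they will be awake, the awake sample stands in for the whole neighborhood, and errors are charged to the weight at stake.
We apply this idea to cluster growing.
Each node \emph{guesses} the round in which a cluster will reach it, and it forwards the cluster only if the guess is right.
The nodes that guess right turn out to be an independent sample.
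This sample suffices when every edge carries a small share of the weight at its endpoints.

It does not suffice in, say, a constant-degree expander.
For such graphs we prove a dichotomy.
Either short random walks from adjacent nodes overlap, and then we can merge these nodes directly, or a random contraction makes the edges relatively lighter.
After $O(\log\log n)$ contractions, the sample suffices.

\subsection{Other Related Work}
We borrow several tools.
Exponential shifts are due to Miller, Peng, and Xu~\cite{MPX13}, and they were used in low-energy radio networks in~\cite{CDHHLP18}.
Filtser~\cite{Fil20} used them to get partitions in which each ball meets few parts.
Our count of what a random sample misses is in the spirit of Karger, Klein, and Tarjan~\cite{KKT95}.
Giving each node a single random time slot also appears in~\cite{JPP26}, for estimating degrees.
Our hashing step is correlated sampling~\cite{Bro97,KT02}.
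Repeated contraction of weighted stars was used for planar graphs in~\cite{CHW08}.
Guiding a decomposition by approximate or local solutions appears in~\cite{CHW08,CL23}.

On the negative side, global problems such as broadcast need $\Omega(\log n)$ awake rounds~\cite{CDHHLP18}.
In $\CONGEST$, exact dominating set needs $\Omega(n^2/\log^2n)$ awake rounds~\cite{DPR26}.

\section{Preliminaries}
Throughout, $n$ is large, $\kappa$ is a constant that we may choose as large as we like, and \emph{w.h.p.} means with probability $1-n^{-\Omega(\kappa)}$.
We keep the same $n$ when we work on a contracted network.

\begin{definition}
A \emph{clustering of depth $h$} of $G$ is a partition $\cP$ of $V$ with, for each part, a named rooted tree in $G$ of depth at most $h$ that contains the part.
Each node lies in at most two trees, and it knows its part and its parent and depth in these trees.
The clustering is \emph{strong} if each tree contains only the nodes of its part.
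The network $G/\cP$ has the parts as nodes, and two parts are adjacent if an edge of $G$ joins them.
\end{definition}

\begin{lemma}[cf.~\cite{BM21,BFOR24}]\label{lem:sim}
An algorithm on $G/\cP$ with awake complexity $A$ and $T$ rounds can be run on $G$ with awake complexity $O(A)$ and $O((h+1)T)$ rounds.
Each part may use everything that its members know.
\end{lemma}
\begin{proof}
Give each simulated round a window of $O(h+1)$ rounds.
If a part is awake in it, its members first exchange messages with their neighbors.
The root then collects what they know and broadcasts the new state of the part, including its next awake round.
For this, a node needs only $O(1)$ rounds of the window per tree, and these are determined by its depth.
\end{proof}

\begin{lemma}[cf.~\cite{BM21,DMP23,GP23}]\label{lem:schedule}
There are sets $A_1,\dots,A_L\subseteq\{1,\dots,L\}$ of size $O(\log L)$ such that, whenever $s\le t$, some $r\in A_s\cap A_t$ satisfies $s\le r\le t$.
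\end{lemma}
\begin{proof}
Let $A_t$ consist of those numbers $2^j\lfloor t/2^j\rfloor$ and $2^j\lceil t/2^j\rceil$, for $0\le j\le\log_2L$, that lie in $\{1,\dots,L\}$.
Take the integer $r\in[s,t]$ divisible by the largest power $2^j$.
It is the only multiple of $2^j$ in $[s,t]$, so it lies in both sets.
\end{proof}

\begin{lemma}[\cite{MPX13,MPVX15}]\label{lem:shifts}
Let $d_1,d_2,\dots$ be finitely many reals, and let $\xi_1,\xi_2,\dots$ be independent exponential variables of rate $\beta$.
The probability that more than $j$ of the values $d_i-\xi_i$ are within $\rho$ of the smallest one is at most $(\beta\rho)^j$.
\end{lemma}
\begin{proof}
Condition on which $j$ values are the smallest, and on all other values, the least of which is $y$.
By memorylessness, each of the $j$ values is at least $y-\rho$ with probability at most $1-e^{-\beta\rho}\le\beta\rho$, independently.
\end{proof}

We use the next lemma only as a centralized computation, by a node that has collected a subgraph.

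\begin{lemma}[\cite{MPX13}]\label{lem:central}
For $0<\gamma<1$, every graph with at most $n$ nodes has a random strong clustering of depth $O(\log n/\gamma)$ in which each node is a boundary node with probability at most $\gamma$.
In particular, each edge is cut with probability at most $\gamma$.
\end{lemma}
\begin{proof}
Let $\beta=\gamma/4$, and assign $v$ to the node $c$ that minimizes $\operatorname{dist}(c,v)-\xi_c$.
Each cluster has a shortest-path tree of depth at most $\xi_c$.
Node $v$ is a boundary node only if a second value is within $2$ of its minimum, which has probability at most $2\beta$.
Now condition on $\max_c\xi_c\le\ln(2n)/\beta$, an event of probability at least $1/2$.
\end{proof}

\section{Growing Clusters Through a Sample}
This section develops our basic procedure, which we call a \emph{wave}.
We define it, implement it with $O(\log\log n)$ awake rounds, and prove two guarantees about its clusters.

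\subsection{The Wave}
Let $\beta=1/60$ and $L=\lceil60(\kappa+1)\ln n\rceil$.
Each node $c$ draws an exponential variable $\xi_c$ of rate $\beta$, and gets the start time $s(c)=\max\{1,L-\lfloor\xi_c\rfloor\}$.

Let $O$ be a set of nodes, which we call \emph{open}.
Let $d_O(c,v)$ be the length of a shortest walk from $c$ to $v$ on which every node but the last is open.
We say that $c$ \emph{reaches} $v$ at time $s(c)+d_O(c,v)$.
The \emph{key} of $v$ is the lexicographic minimum
\[
\key(v)=(t(v),\ell(v))=\min_c\big(s(c)+d_O(c,v),\,c\big).
\]
We call $t(v)\in\{1,\dots,L\}$ the \emph{time} of $v$, and $\ell(v)$ its \emph{label}.
Equivalently,
\begin{equation}\label{eq:key}
\key(v)=\min\Big(\{(s(v),v)\}\cup\{(t(u)+1,\ell(u)) : u\text{ is an open neighbor of }v\}\Big).
\end{equation}
A node with $\ell(v)\ne v$ takes as its parent a neighbor that attains this minimum.
The labels then form a strong clustering of depth $L$.

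\subsection{\texorpdfstring{Reducing Awake Complexity to $O(\log\log n)$}{Reducing Awake Complexity to O(log log n)}}

\paragraph{Algorithm}
Each node $v$ draws a uniform guess $\tau(v)\in\{1,\dots,L\}$.
In round $\tau(v)$, it evaluates~\eqref{eq:key} using the keys that its neighbors announced in earlier rounds.
If the resulting time equals $\tau(v)$, then $v$ declares itself open and announces this key.
Otherwise it never announces.

Node $v$ is awake in the rounds $A_{\tau(v)-1}\cup A_{\tau(v)}$ of Lemma~\ref{lem:schedule}, where $A_0=\emptyset$.
Once it has announced, it repeats the announcement whenever it is awake.
So before round $\tau(v)$, it has heard every neighbor that announced earlier.
In round $L+1$ all nodes are awake, and they obtain their keys and parents from~\eqref{eq:key}.

\paragraph{Analysis}
The awake complexity is $O(\log L)=O(\log\log n)$.
Although a guess has to match a time that depends on the other guesses, the outcome has a simple distribution.

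\begin{lemma}\label{lem:guess}
The algorithm computes the wave for a set $O$ that is independent of the start times and contains each node independently with probability $1/L$.
\end{lemma}
\begin{proof}
Fix the start times.
For $U\subseteq V$, let $t_U$ denote the times in the wave with open set $U$.
Let $\mathcal E_U$ be the event that $\{v:\tau(v)=t_U(v)\}=U$.
As $t_U$ is a fixed function, $\Pr[\mathcal E_U]=(1/L)^{|U|}(1-1/L)^{|V|-|U|}$.

Suppose $\mathcal E_U$ holds.
We show by induction on $r$ that the nodes that first announce in round $r$ are exactly the $v\in U$ with $t_U(v)=r$, and that they announce their keys in that wave.
A node $v$ with $\tau(v)=r$ has heard exactly its neighbors $u\in U$ with $t_U(u)<r$.
If $t_U(v)\le r$, it therefore computes its correct key, and otherwise it computes a time larger than $r$.
So it announces if and only if $t_U(v)=\tau(v)$, that is, if and only if $v\in U$.
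This completes the induction.

Thus $\mathcal E_U$ implies $O=U$.
The events $\mathcal E_U$ are therefore disjoint, and their probabilities sum to $1$, which proves the lemma.
\end{proof}

\subsection{Analysis of the Clusters}
Lemma~\ref{lem:guess} lets us look at the wave in two ways.
First, we can fix the start times and \emph{scan} the nodes in increasing order of keys, breaking ties by identifiers.
By~\eqref{eq:key}, the next node and its key depend only on which earlier nodes are open.
So the next node is open with probability $1/L$, whatever has been seen so far.

Second, we can fix $O$ and use the randomness of the start times.
Call $c$ a \emph{rival} at $v$ if it reaches $v$ by time $t(v)+2$.
In particular, $\ell(v)$ is a rival at $v$.

\begin{lemma}\label{lem:rivals}
A node has more than $j$ rivals with probability at most $20^{-j}+n^{-\kappa}$.
\end{lemma}
\begin{proof}
Except with probability $ne^{-\beta L}\le n^{-\kappa}$, we have $s(c)=L-\lfloor\xi_c\rfloor$ for all $c$.
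Then, for every rival $c$ at $v$, the value $d_O(c,v)-\xi_c$ is within $3$ of the smallest such value.
Apply Lemma~\ref{lem:shifts} with $\beta\rho=1/20$.
\end{proof}

Our first guarantee is that the wave cuts little weight if all edges are light.

\begin{definition}
Suppose each node $x$ has a \emph{mass} $m(x)>0$, and let $M=\sum_xm(x)$.
Nonnegative edge weights $w$ are \emph{$\theta$-light} if, for all $x$ and $y$,
\[
\sum_{z}w(x,z)\le m(x)\qquad\text{and}\qquad w(x,y)\le\theta\min\{m(x),m(y)\}.
\]
Here $w(x,y)=0$ for non-edges.
We write $|w|$ for the total edge weight, so $|w|\le M/2$.
\end{definition}

\begin{lemma}\label{lem:light}
If $w$ is $\theta$-light with $\theta\le1/(40L)$, then the edges between different clusters of the wave have expected weight at most $M/8$.
\end{lemma}
\begin{proof}
Charge each cut edge to its endpoint with the larger key, and fix a node $v$.
With probability at most $1/20+n^{-\kappa}$ it has two or more rivals, and then we bound its charge by $m(v)$.

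For the other case, scan the nodes.
Let $u_1$ be the first open neighbor of $v$, and let $u_2$ be the next open neighbor with a label other than $\ell(u_1)$.
Let $Z$ count the neighbors scanned before $u_1$, together with the neighbors of label other than $\ell(u_1)$ that are scanned between $u_1$ and $u_2$.
If $u_1$ or $u_2$ does not exist, the count runs to the end of the scan.
Each of the two counts stops at the first success in a sequence of trials with success probability $1/L$, so $\E[Z]\le2L$.

Suppose $v$ has only one rival, and the edge $\{u,v\}$ is charged to $v$.
Every open neighbor with a smaller key than $v$ has a label that is a rival at $v$, and so it has label $\ell(v)$.
Hence $u$ is not open, and $u_2$ is not scanned before $u$.
If $u_1$ is scanned before $u$, then $\ell(u_1)=\ell(v)\ne\ell(u)$.
So $u$ is counted by $Z$ in every case, and the charge is at most $Z\theta m(v)$.
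Altogether, the expected charge of $v$ is at most $(1/20+n^{-\kappa}+2L\theta)\,m(v)\le m(v)/8$.
\end{proof}

Our second guarantee involves no weights, and it holds in every graph.

\begin{lemma}\label{lem:sparse}
With $O(\log\log n)$ awake complexity and $O(\log n)$ rounds, we can compute a clustering of depth $L+1$ such that, w.h.p., every closed neighborhood meets at most $\alpha=O(\log^3n)$ parts.
\end{lemma}
\begin{proof}
Run the wave.
Each node $v$ picks an \emph{anchor} $b(v)\in N[v]$ of smallest key, and joins the part named $\ell(b(v))$.
The tree of part $c$ is the wave's tree of label $c$, with each member that is not yet in it attached to its anchor.
Each node lies in at most two trees.

Fix a node $z$, and let $J=\lceil4\kappa\ln n\rceil$ and $R=2JL^2$.
By Lemma~\ref{lem:rivals}, w.h.p.\ $z$ has at most $J$ rivals.
Call a part \emph{stray} if it meets $N[z]$ and its name is not a rival at $z$.
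We show that w.h.p.\ there are fewer than $5R$ stray parts.
The lemma then follows with $\alpha=J+5R$, by a union bound over $z$.

\paragraph{Witnesses}
Consider the \emph{reduced wave}, which has the same start times and the open set $O\setminus N[z]$.
Denote its keys by $(t',\ell')$.
They are at least as large as the original keys.
For each stray part $c$, choose a member $v\in N[z]$, let $u=b(v)$, and call $(u,v)$ the \emph{witness} of $c$.
Since $z\in N[v]$, we have $t(u)\le t(z)$.
The tree path from $c$ to $u$ contains no node of $N[z]$ before $u$, as such a node would be open and would make $c$ a rival at $z$.
This path thus survives in the reduced wave, so
\[
\ell'(u)=c\qquad\text{and}\qquad t'(u)=t(u)\le t(z).
\]
Different witnesses have different first nodes and different second nodes.

\paragraph{Links}
A \emph{link} is any pair $(u,v)$ with $v\in N[z]$ and $u\in N[v]$, and its label is $\ell'(u)$.
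It is \emph{open} if $u,v\in O$.
In that case $\ell'(u)$ reaches $z$ by time $t'(u)+2$ in the original wave.

Fix the start times and scan the reduced wave.
On arriving at $u$, select a link $(u,v)$ that shares neither its label nor a node with a previously selected link, if there is one.
Only after this decision do we reveal whether $u$ is open.
The status of a node in $N[z]$ does not affect the scan, and we reveal it only when that node appears in a selected link.
Thus each selected link is open with probability at least $1/L^2$, given the past.
By the Chernoff bound, except with probability $e^{-J/4}\le n^{-\kappa}$, either fewer than $R$ links are selected, or more than $J$ of the first $R$ are open.

Suppose there are at least $5R$ stray parts.
Consider the moment when exactly the nodes with $t'\le t(z)$ have been scanned.
By then, every witness shares its label or a node with some selected link.
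One selected link accounts for at most five witnesses: one through its label, and two through each of its nodes.
So at least $R$ links have been selected by then.
The open ones among them have distinct labels, and these are all rivals at $z$.
Hence one of the two unlikely events above has occurred.
\end{proof}

\begin{corollary}\label{cor:sparse}
With $O(\log\log n)$ awake complexity and $O(\log^2n)$ rounds, we can compute a partition $\cP$ such that, w.h.p., every ball of radius $2$ meets at most $\alpha^2$ parts.
Algorithms on $G/\cP$ can be run on $G$ with a factor $O(1)$ more awake rounds and a factor $O(\log^2n)$ more rounds.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:sparse} to $G$ to get $\cP_1$, and then to $G/\cP_1$.
The ball of radius $2$ around $z$ is covered by the closed neighborhoods, in $G/\cP_1$, of the at most $\alpha$ parts that meet $N[z]$.
For the simulation, use Lemma~\ref{lem:sim} twice.
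\end{proof}

\section{Low-Diameter Decomposition}

\subsection{Roadmap}
To prove Theorem~\ref{thm:ldd}, we repeatedly bring a $1/\poly(\log\log n)$ fraction of the remaining edge weight inside clusters.
By Lemma~\ref{lem:light}, the wave does this for light weights, so the difficulty lies in heavy edges.
Part~I is a hashing step, which merges adjacent nodes if their short random walks overlap.
Part~II is a contraction, which turns $\theta$-light weights into $(5\theta/6)$-light weights.
It discards some weight, but we bound this loss in terms of the overlap that Part~I exploits.
Part~III alternates the two until the wave applies, and shows that one of these steps must have succeeded.

We use the parameters
\[
k=\lceil\log_{6/5}(40L)\rceil=\Theta(\log\log n),\qquad
\eta=\frac1{24k},\qquad
\Lambda=\Big\lceil\frac{2}{\eta^2}\ln\frac1\eta\Big\rceil,\qquad
K=\frac{18\Lambda^2}{\eta}.
\]

\subsection{Part I}
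Let $w$ be $\theta$-light, for some $\theta\le1$.
Define $P(x,y)=w(x,y)/m(x)$ and $Q=(I+P+P^2+P^3)/4$.
The rows of both matrices sum to at most $1$.
For $j\ge1$, all entries of $P^j$ are at most $\theta$, and $m(x)P^j(x,y)=m(y)P^j(y,x)$.
Define the \emph{overlap} of two nodes, and the total overlap, as
\[
\omega(x,y)=\sum_z\min\{Q(x,z),Q(y,z)\},\qquad
\Phi=\sum_{\{x,y\}}w(x,y)\,\omega(x,y).
\]

\paragraph{Algorithm, Part I}
Each node $z$ draws an exponential variable $R_z$ of rate $1$.
Each node $x$ takes as its label the node $z$ with $Q(x,z)>0$ that minimizes $R_z/Q(x,z)$.
This node is within distance $3$ of $x$, so the step takes $O(1)$ rounds.

\paragraph{Analysis, Part I}
\begin{lemma}\label{lem:hash}
The edges whose endpoints get the same label have expected weight at least $\Phi/2$.
\end{lemma}
\begin{proof}
Fix $x,y,z$ with $q=\min\{Q(x,z),Q(y,z)\}>0$, and let
\[
\lambda_{z'}=\max\Big\{\frac{Q(x,z')}{Q(x,z)},\frac{Q(y,z')}{Q(y,z)}\Big\}.
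\]
Both $x$ and $y$ choose $z$ if $R_{z'}>\lambda_{z'}R_z$ for all $z'\ne z$.
As $\lambda_z=1$, this has probability $1/\sum_{z'}\lambda_{z'}\ge q/2$.
Summing over $z$, the labels agree with probability at least $\omega(x,y)/2$.
\end{proof}

We next show that short walks spread out unless $\Phi$ is large.
For $j\in\{2,3\}$, call a pair $(z,z')$ \emph{$j$-crowded} if $P^j(z,z')$ or $P^j(z',z)$ exceeds $\theta/K$.
A pair that is not $j$-crowded satisfies
\begin{equation}\label{eq:spread}
m(z)P^j(z,z')\le\frac\theta K\min\{m(z),m(z')\}.
\end{equation}
The \emph{weight} of a walk $(z_0,\dots,z_j)$ is $m(z_0)P(z_0,z_1)\cdots P(z_{j-1},z_j)$.
Reversing a walk does not change its weight.

\begin{lemma}\label{lem:crowded}
For $j\in\{2,3\}$, the $j$-step walks with $j$-crowded endpoints have total weight at most $16K\Phi$.
\end{lemma}
\begin{proof}
Fix the first step $(z_0,z_1)$.
The walks that start with this step and end at $z$ have total weight $w(z_0,z_1)P^{j-1}(z_1,z)$.
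If $P^j(z_0,z)>\theta/K$, then
\[
P^{j-1}(z_1,z)\le\theta<KP^j(z_0,z)\le4KQ(z_0,z).
\]
We also have $P^{j-1}(z_1,z)\le4Q(z_1,z)$.
Summing over these $z$ thus gives at most $4Kw(z_0,z_1)\omega(z_0,z_1)$, and summing over the ordered pairs $(z_0,z_1)$ gives at most $8K\Phi$.
By reversal, the same bound holds for the walks with $P^j(z_j,z_0)>\theta/K$.
\end{proof}

\subsection{Part II}
\paragraph{Algorithm, Part II}
Each node becomes a \emph{leader} independently with probability $\eta$.
Every other node $x$ makes $\Lambda$ independent draws.
A draw returns node $y$ with probability $P(x,y)$, and nothing with the remaining probability.
Node $x$ \emph{moves} to the first returned node that is a leader and has mass at least $m(x)/2$.
If there is none, $x$ stays alone.

We contract each leader with the nodes that moved to it, and add up their masses to get the new masses $m'$.
For distinct new nodes $A$ and $B$, let $\tilde w(A,B)$ be the total weight of the edges between non-leaders in $A$ and non-leaders in $B$.
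Set
\[
w'(A,B)=
\begin{cases}
\tilde w(A,B)&\text{if }\tilde w(A,B)\le\frac56\theta\min\{m'(A),m'(B)\},\\
0&\text{otherwise.}
\end{cases}
\]
This takes $O(1)$ rounds, it preserves $M$, and $w'$ is $(5\theta/6)$-light by construction.

\paragraph{Analysis, Part II}
\begin{lemma}\label{lem:contract}
If $w$ is $\theta$-light with $\theta\le\eta/\Lambda^2$, then $\E\,|w'|\ge|w|-3\eta M-32\Lambda^2K\Phi$.
\end{lemma}
\begin{proof}
Given the set of leaders, the other nodes act independently, and $x$ moves to $a$ with probability at most $\Lambda P(x,a)$.
We go through five ways in which an edge $\{x,y\}$ can fail to be counted in $w'$.

\medskip\noindent
\textbf{(1) An endpoint is a leader.}
These edges have expected weight at most $2\eta|w|\le\eta M$.

\medskip\noindent
\textbf{(2) An endpoint $x$ with $m(y)\ge m(x)/2$ is a non-leader that stays alone.}
Call $a$ \emph{eligible} for $x$ if $m(a)\ge m(x)/2$, and let $\sigma(x)$ be the sum of $P(x,a)$ over the eligible $a$.
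The edges from $x$ to eligible nodes have weight $\sigma(x)m(x)$, which is at most $\eta m(x)$ if $\sigma(x)<\eta$.

Suppose $\sigma(x)\ge\eta$, and reveal whether a node is a leader when $x$ first draws it.
Each draw returns an eligible node that was not drawn before with probability at least $\eta-\Lambda\theta\ge\eta/2$.
Such a node is a leader with probability $\eta$.
So $x$ stays alone with probability at most $(1-\eta^2/2)^\Lambda\le\eta$.
Summing over $x$, case (2) has expected weight at most $\eta M$.

\medskip\noindent
\textbf{(3) Both endpoints move to the same leader.}
This has probability at most $\Lambda^2\sum_aP(x,a)P(y,a)\le\Lambda^2\theta\le\eta$, so the expected weight is at most $\eta M/2$.

\medskip\noindent
\textbf{(4) The moves form a crowded walk.}
By this we mean that an endpoint $x$ moves to some $a$ such that $(a,y)$ is $2$-crowded, or that $x$ and $y$ move to $a$ and $b$ such that $(a,b)$ is $3$-crowded.
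The walk $(a,x,y)$ has weight $w(x,y)P(x,a)$, and the walk $(a,x,y,b)$ has weight $w(x,y)P(x,a)P(y,b)$.
By Lemma~\ref{lem:crowded}, case (4) has expected weight at most $16(\Lambda+\Lambda^2)K\Phi\le32\Lambda^2K\Phi$.

\medskip\noindent
\textbf{(5) None of the above happens, but the new edge is too heavy.}
Fix the leaders and the draws of $x$ and $y$ such that none of (1)--(4) occurs.
Let $A\ni x$ and $B\ni y$ be the new nodes, which are distinct.
If $x$ moved, let $a$ be its leader and set $\mu_x=m(x)+m(a)$.
Otherwise $A=\{x\}$, and we set $\mu_x=m(x)$.
Define $b$ and $\mu_y$ in the same way for $y$.
Then $\mu=\min\{\mu_x,\mu_y\}$ is at most $\min\{m'(A),m'(B)\}$.

If $x$ moved, then $\mu_x\ge\frac32m(x)$.
If it did not, then $\mu_x>2m(y)$, because (2) does not occur.
The same holds with $x$ and $y$ exchanged.
Hence $\mu\ge\frac32\min\{m(x),m(y)\}$, and so
\[
w(x,y)\le\tfrac23\theta\mu.
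\]

The other edges counted in $\tilde w(A,B)$ are of three kinds.
Below, $x'$ and $y'$ denote non-leaders other than $x$ and $y$.
Edges $\{x,y'\}$ with $y'\in B$ exist only if $y$ moved.
By~\eqref{eq:spread} and the absence of (4), their expected weight is at most
\[
\sum_{y'}w(x,y')\,\Lambda P(y',b)=\Lambda\,m(x)P^2(x,b)\le\frac{\Lambda\theta}{K}\min\{m(x),m(b)\}\le\frac{\Lambda\theta\mu}{K}.
\]
Edges $\{x',y\}$ with $x'\in A$ obey the same bound.
Edges $\{x',y'\}$ with $x'\in A$ and $y'\in B$ exist only if both $x$ and $y$ moved, and their expected weight is at most
\[
\sum_{x',y'}w(x',y')\,\Lambda^2P(x',a)P(y',b)=\Lambda^2m(a)P^3(a,b)\le\frac{\Lambda^2\theta\mu}{K}.
\]
In both displays we extended the sum to all nodes.
By Markov's inequality, the three kinds together weigh more than $\theta\mu/6$ with probability at most $18\Lambda^2/K=\eta$.
Otherwise $\tilde w(A,B)\le\frac56\theta\mu$, and the edge is counted in $w'$.
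So case (5) has expected weight at most $\eta M/2$.

\medskip
Adding the five bounds proves the lemma.
\end{proof}

\subsection{Part III}
We now combine Parts I and II with the wave.
The result is a partition into \emph{groups}, each with a \emph{coordinator} that can collect information from the members and answer them.
A group need not be connected.

\begin{lemma}\label{lem:progress}
On any network $H$ with edge weights of total $W$, we can compute groups such that the edges inside groups have expected weight at least $\delta W$, where $\delta=\Omega(k^{-11})$.
Computing the groups takes $O(k)$ awake complexity and $\poly(\log n)$ rounds, and so does one exchange between all groups and their coordinators.
\end{lemma}

\paragraph{Algorithm, Part III}
Let $w_0$ be the given weights, and let the mass of a node be its weighted degree, so $M=2W$.
Nodes of mass zero become singleton groups and take no further part.
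We compute $k+2$ \emph{candidate} partitions of the remaining nodes of $H$.
\begin{enumerate}
\item Candidate $0$ is the partition by labels that Part~I computes for $w_0$.
\item Let $H_1=H$ and $\theta_1=\eta/\Lambda^2$.
Obtain $\theta_1$-light weights $w_1$ from $w_0$ by setting to zero every weight with $w_0(x,y)>\theta_1\min\{m(x),m(y)\}$.
\item For $i=1,\dots,k$, run Part~I on $(H_i,w_i)$ to get candidate $i$.
Then run Part~II on $(H_i,w_i)$ with $\theta=\theta_i$.
This gives a network $H_{i+1}$ and weights $w_{i+1}$ that are $\theta_{i+1}$-light, for $\theta_{i+1}=5\theta_i/6$.
\item Run the wave on $H_{k+1}$ to get candidate $k+1$.
\end{enumerate}
Finally, every class of every candidate draws an independent uniform priority in $[0,1]$.
Each node of $H$ chooses the class of highest priority among the $k+2$ classes that contain it.
Nodes that choose the same class form a group.
Its coordinator is the node after which that class is labeled.

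\paragraph{Analysis, Part III}
\begin{proof}[Proof of Lemma~\ref{lem:progress}]
We begin with the complexity.
Each node of $H_i$ is a connected set of nodes of $H$.
After each contraction, every leader collects the subgraph of $H$ on its new set and installs a breadth-first tree of it.
So each $H_i$ is given by a single strong clustering of $H$, and the overhead of Lemma~\ref{lem:sim} does not compound.
A contraction increases the depth from $h$ to at most $3h+1$, so all depths are at most $3^k=\poly(\log n)$.
Each contraction and each run of Part~I costs $O(1)$ awake rounds, and the wave costs $O(k)$.
Nodes keep the trees of all levels.
A class of Part~I reaches its coordinator by flooding for three rounds of its network, and a class of the wave uses its tree.
Thus an exchange costs $O(1)$ awake rounds per candidate.

Let $U_i$ be the expected $w_0$-weight of the edges of $H$ inside the classes of candidate $i$, and let $\Phi_i$ be the total overlap of $w_i$.
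Each $w_i$ is obtained by adding up disjoint sets of original edge weights.
So Lemma~\ref{lem:hash} gives $\E[\Phi_i]\le2U_i$ for $0\le i\le k$.

An edge that is zeroed in step 2 has, after naming its endpoints suitably, $P(x,y)>\theta_1$.
Then $\omega(x,y)\ge\min\{Q(x,y),Q(y,y)\}\ge\theta_1/4$.
Hence
\[
|w_1|\ge W-4\Phi_0/\theta_1\ge W-8U_0/\theta_1\ge W-KU_0.
\]
Since $3\eta Mk=W/4$, applying Lemma~\ref{lem:contract} $k$ times yields
\[
\E\,|w_{k+1}|\ge|w_1|-W/4-64\Lambda^2K\sum_{i=1}^kU_i.
\]
By the choice of $k$ we have $\theta_{k+1}\le1/(40L)$, so Lemma~\ref{lem:light} gives $U_{k+1}\ge\E\,|w_{k+1}|-W/4$.
Together, these three inequalities imply
\[
64\Lambda^2K\sum_{i=0}^{k+1}U_i\ge W/2.
\]

Now consider an edge that lies inside a class in $j$ of the candidates.
At most $2(k+2)$ classes contain one of its endpoints, and $j$ of them contain both.
If the highest priority among them falls on one of those $j$, the edge ends up inside a group.
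This has probability at least $j/(2(k+2))$.
The lemma follows with $1/\delta=256\Lambda^2K(k+2)=O(k^{10}\log^4k)$.
\end{proof}

\subsection{Wrap Up}
\begin{proof}[Proof of Theorem~\ref{thm:ldd}]
\textbf{(A)}
Let $\gamma=\eps\delta/4$.
We maintain a strong clustering $\mathcal C$ of depth $O(\log n/\gamma)$, starting from singletons.
In each iteration we run Lemma~\ref{lem:progress} on $G/\mathcal C$, where the weight between two clusters is the total weight of the edges joining them.
Each coordinator collects the subgraph of $G$ induced by its group, applies Lemma~\ref{lem:central} with parameter $\gamma$, and sends the new trees back.
These trees form the next $\mathcal C$.

Let $W_i$ be the expected weight between clusters after $i$ iterations.
Then $W_0=W$ and $W_{i+1}\le(1-\delta)W_i+\gamma W$.
After $\lceil\delta^{-1}\ln(4/\eps)\rceil$ iterations, it is at most $\eps W/4+\gamma W/\delta=\eps W/2$.
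Finally, each cluster applies Lemma~\ref{lem:central} to itself with parameter $\eps/2$.
This gives depth $O(\log n/\eps)$ and expected cut weight at most $\eps W$.

Each iteration costs $O(k)$ awake rounds and $\poly(\log n)/\eps$ rounds.
In total, the awake complexity is $O(k^{12}\log(1/\eps))$, and the round complexity is $\poly(\log n)/\eps$.

\medskip\noindent
\textbf{(B)}
Compute the clustering $\cP$ of Lemma~\ref{lem:sparse}.
Every node $v$ for which $N[v]$ meets at most $\alpha$ parts adds its weight to each edge of $G/\cP$ between its own part and another part that meets $N[v]$.
These edge weights total at most $\alpha W$.
Run (A) on $G/\cP$ with error $\eps/(3\alpha)$.
Each resulting cluster collects the subgraph of $G$ induced by its members, and applies Lemma~\ref{lem:central} to it with parameter $\eps/3$.

A node $v$ becomes a boundary node in one of three ways.
First, $N[v]$ may meet more than $\alpha$ parts, which has probability at most $\eps/3$ when $\kappa$ is large enough.
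Second, (A) may cut an edge to which $v$ added its weight, and such nodes have expected weight at most $\eps W/3$.
Third, $N[v]$ may be split in the last step, which has probability at most $\eps/3$.
The awake complexity is $O(k^{12}\log(\alpha/\eps))$, as claimed.
\end{proof}

\section{Packing and Covering}
Theorem~\ref{thm:ldd} protects weights that the nodes know, whereas we want to protect an optimal solution that they do not know.
We therefore first compute weights that bound the contribution of each region to the optimum, and that total only $\poly(\log n)\cdot\OPT$.
Since the awake complexity is logarithmic in $1/\eps$, we can afford an error that absorbs this factor.

\subsection{Local Optima as Weights}
Let $X\subseteq V$.
For a covering program, let $\opt(X)$ be the least cost of satisfying the constraints held in $X$.
We take such a solution to use only variables held in $N[X]$.
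For a packing program, let $\opt(X)$ be the largest value of a feasible solution that uses only variables held in $X$.
In both cases $\opt(X)\le\OPT$, and $\opt(X)$ is determined by the inputs of $N[X]$.

\begin{lemma}\label{lem:weights}
The partition $\cP$ of Corollary~\ref{cor:sparse} satisfies $\E\big[\sum_{X\in\cP}\opt(X)\big]\le5\alpha^2\,\OPT$.
\end{lemma}
\begin{proof}
The corollary fails with probability at most $1/n$, and then the sum is still at most $n\,\OPT$.
So suppose that each ball of radius $2$ meets at most $\alpha^2$ parts.

For covering, restrict an optimal solution to the variables held in $N[X]$.
This satisfies the constraints held in $X$.
Each node lies in $N[X]$ for at most $\alpha^2$ parts $X$, so the sum is at most $\alpha^2\,\OPT$.

For packing, fix a solution of value $\opt(X)$ for each part $X$, and activate each part independently with probability $1/(2\alpha^2)$.
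A node $v\in X$ keeps its values from the solution of $X$ if $X$ is the only active part within distance $2$ of $v$.
Otherwise it sets its variables to zero.
Two variables of one constraint are held within distance $2$ of each other.
So each constraint sees nonzero values from only one part, and the result is feasible.
Each node keeps its values with probability at least $1/(4\alpha^2)$, so the sum is at most $4\alpha^2\,\OPT$.
\end{proof}

\subsection{Wrap Up}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each node learns the inputs of its neighbors.
We compute $\cP$ as in Corollary~\ref{cor:sparse}, and each part $X$ computes $\opt(X)$.
We then run Theorem~\ref{thm:ldd}(B) on $G/\cP$ with node weights $\opt(X)$ and error $\eps/(5\alpha^2)$.
Call a part \emph{bad} if it is a boundary node of $G/\cP$.
By Lemma~\ref{lem:weights},
\begin{equation}\label{eq:bad}
\E\Big[\sum_{X\text{ bad}}\opt(X)\Big]\le\eps\,\OPT.
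\end{equation}
View each cluster $\Gamma$ as a subset of $V$, and let $\Gamma^\circ$ be the union of its parts that are not bad.
Then $N[\Gamma^\circ]\subseteq\Gamma$, so the sets $N[\Gamma^\circ]$ are pairwise disjoint.
Each cluster computes a solution that attains $\opt(\Gamma^\circ)$.
Let $x^*$ be an optimal solution of the whole program.

\paragraph{Covering}
Each bad part $X$ also computes a solution of cost $\opt(X)$.
All these solutions are sent to the holders of their variables, and each variable takes the largest value proposed for it.
Every constraint is held in a bad part or in some $\Gamma^\circ$, so the output is feasible.
The restriction of $x^*$ to $N[\Gamma^\circ]$ satisfies the constraints held in $\Gamma^\circ$.
By disjointness, $\sum_\Gamma\opt(\Gamma^\circ)\le\OPT$.
With~\eqref{eq:bad}, the expected cost is at most $(1+\eps)\OPT$.

\paragraph{Packing}
We output the solutions of the sets $\Gamma^\circ$, and set the variables of bad parts to zero.
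A constraint that involves a variable of $\Gamma^\circ$ is held in $N[\Gamma^\circ]$.
By disjointness, no constraint involves variables of two such sets, so the output is feasible.
Every restriction of $x^*$ is feasible, and hence
\[
\OPT\le\sum_\Gamma\opt(\Gamma^\circ)+\sum_{X\text{ bad}}\opt(X).
\]
With~\eqref{eq:bad}, the expected value is at least $(1-\eps)\OPT$.

\medskip
In both cases the complexity is dominated by the call to Theorem~\ref{thm:ldd}, whose error is $\eps/\poly(\log n)$.
Simulating it on $G$ multiplies the awake complexity by $O(1)$ and the round complexity by $O(\log^2n)$.
\end{proof}

\begin{remark}
The proof does not use that the variables are binary.
It applies equally to nonnegative integer or real variables when the optimum is finite, and thus to packing and covering linear programs.
\end{remark}

\begin{remark}
For covering programs, there is also a cheaper algorithm with a weaker ratio.
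Let each part of Lemma~\ref{lem:sparse} satisfy its own constraints optimally.
By the argument of Lemma~\ref{lem:weights}, this is w.h.p.\ an $O(\log^3n)$-approximation.
It has $O(\log\log n)$ awake complexity and takes $O(\log n)$ rounds.
\end{remark}

\section{Conclusion}
With large messages, $\poly(\log\log n)$ awake rounds per node suffice for a low-diameter decomposition of any graph, and for near-optimal solutions of dominating set and all other packing and covering programs with local constraints.
The number of rounds remains polylogarithmic.

Two questions remain.
Our clusters collect their topology, so we do not know whether an $O(\log\Delta)$-approximation of dominating set with $\poly(\log\log n)$ awake complexity is possible in $\CONGEST$.
We also prove no lower bound, and the true awake complexity in $\LOCAL$ may be well below $\log\log n$.

\begin{thebibliography}{CDH$^+$18}
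\small

\bibitem[BFOR24]{BFOR24}
A.~Balliu, P.~Fraigniaud, D.~Olivetti, and M.~Rabie.
Solving sequential greedy problems distributedly with sub-logarithmic energy cost.
arXiv:2410.20499, 2024.

\bibitem[BM21]{BM21}
L.~Barenboim and T.~Maimon.
Deterministic logarithmic completeness in the distributed sleeping model.
In \emph{DISC}, 2021.

\bibitem[Bro97]{Bro97}
A.~Broder.
On the resemblance and containment of documents.
In \emph{Compression and Complexity of Sequences}, 1997.

\bibitem[CDH$^+$18]{CDHHLP18}
Y.-J. Chang, V.~Dani, T.~Hayes, Q.~He, W.~Li, and S.~Pettie.
The energy complexity of broadcast.
In \emph{PODC}, 2018.

\bibitem[CDH24]{CDH24}
Y.-J. Chang, V.~Dani, and T.~Hayes.
Low-distortion clustering in bounded growth graphs.
arXiv:2405.05132, 2024.

\bibitem[CGP20]{CGP20}
S.~Chatterjee, R.~Gmyr, and G.~Pandurangan.
Sleeping is efficient: MIS in $O(1)$-rounds node-averaged awake complexity.
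In \emph{PODC}, 2020.

\bibitem[CHW08]{CHW08}
A.~Czygrinow, M.~Ha\'n\'ckowiak, and W.~Wawrzyniak.
Fast distributed approximations in planar graphs.
In \emph{DISC}, 2008.

\bibitem[CL23]{CL23}
Y.-J. Chang and Z.~Li.
The complexity of distributed approximation of packing and covering integer linear programs.
In \emph{PODC}, 2023.

\bibitem[DMP23]{DMP23}
F.~Dufoulon, W.~Moses Jr., and G.~Pandurangan.
Distributed MIS in $O(\log\log n)$ awake complexity.
In \emph{PODC}, 2023.

\bibitem[DPR26]{DPR26}
F.~Dufoulon, G.~Pandurangan, and P.~Robinson.
Tight energy lower bounds for distributed graph algorithms.
In \emph{DISC}, 2026. arXiv:2608.18992.

\bibitem[Fil20]{Fil20}
A.~Filtser.
Scattering and sparse partitions, and their applications.
In \emph{ICALP}, 2020.

\bibitem[GKM17]{GKM17}
M.~Ghaffari, F.~Kuhn, and Y.~Maus.
On the complexity of local distributed graph problems.
In \emph{STOC}, 2017.

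\bibitem[GP22]{GP22}
M.~Ghaffari and J.~Portmann.
Average awake complexity of MIS and matching.
In \emph{SPAA}, 2022.

\bibitem[GP23]{GP23}
M.~Ghaffari and J.~Portmann.
Distributed MIS with low energy and time complexities.
In \emph{PODC}, 2023.

\bibitem[GY26]{GY26}
Ghaffari and Yeoh.
In \emph{SPAA}, 2026. Results quoted from \cite[Section~1.3]{JPP26}.

\bibitem[JPP26]{JPP26}
H.~Ji, S.~Pai, and S.~Pemmaraju.
Approximating minimum dominating set with few awake rounds.
arXiv:2608.19096, 2026.

\bibitem[JRS02]{JRS02}
L.~Jia, R.~Rajaraman, and T.~Suel.
An efficient distributed algorithm for constructing small dominating sets.
\emph{Distributed Computing}, 15(4), 2002.

\bibitem[KKT95]{KKT95}
D.~Karger, P.~Klein, and R.~Tarjan.
A randomized linear-time algorithm to find minimum spanning trees.
\emph{J. ACM}, 42(2), 1995.

\bibitem[KMW16]{KMW16}
F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer.
Local computation: Lower and upper bounds.
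\emph{J. ACM}, 63(2), 2016.

\bibitem[KT02]{KT02}
J.~Kleinberg and \'E.~Tardos.
Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields.
\emph{J. ACM}, 49(5), 2002.

\bibitem[LS93]{LS93}
N.~Linial and M.~Saks.
Low diameter graph decompositions.
\emph{Combinatorica}, 13(4), 1993.

\bibitem[MPVX15]{MPVX15}
G.~Miller, R.~Peng, A.~Vladu, and S.~C. Xu.
Improved parallel algorithms for spanners and hopsets.
In \emph{SPAA}, 2015.

\bibitem[MPX13]{MPX13}
G.~Miller, R.~Peng, and S.~C. Xu.
Parallel graph decompositions using random shifts.
In \emph{SPAA}, 2013.

\end{thebibliography}
\end{document}
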